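# Every nice graph is universally 3-edge-weightable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for any three distinct real numbers, the edges of any graph without a $K_2$ component can be weighted with these numbers so that adjacent vertices receive different sums. This settles the universal 3-edge-weightability conjecture of Deng and Qiu. The result holds with arbitrary prescribed vertex weights. The proof is self-contained, so it also gives a new short proof of the 1-2-3 theorem.

## 1. Introduction

Graphs are finite and simple. A graph is *nice* if no component is isomorphic to $K_2$. Given $G=(V,E)$, vertex weights $f:V\to\mathbb R$ and an edge-weighting $w:E\to\mathbb R$, put
$$s(v)=f(v)+\sum_{e\ni v}w(e).$$
An edge $uv$ is *proper* if $s(u)\ne s(v)$, and $w$ is *proper for $f$* if every edge is proper. When $f$ is not mentioned, it is zero.

**Conjecture** (Deng and Qiu [7, Conjecture 7]; also [6, Problem 1.1]). For every three-element set $W\subset\mathbb R$, every nice graph has a proper weighting $w:E\to W$.

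### Previous results

The case $W=\{1,2,3\}$ is the 1-2-3 Conjecture of Karoński, Łuczak and Thomason [9], proved by Keusch [10]. The case $W=\{0,\log2,\log3\}$ is its multiplicative version, proved by Bensmail, Hocquard, Lajou and Sopena [4].

For arbitrary $W$, Deng [6] proved the conjecture for regular graphs, and Madarasi and Szeidemann [14] recently proved it for bipartite graphs. It also holds for the special classes known to satisfy the stronger list conjectures of [3, 16], such as complete graphs; see [6] for an overview. For arbitrary weights and arbitrary nice graphs, the best previous bound was five weights, by Zhu's theorem on lists [17].

### New results

**Theorem 1.** Let $G$ be a nice graph, let $W\subset\mathbb R$ have three elements, and let $f:V\to\mathbb R$. Then some $w:E\to W$ is proper for $f$.

Taking $f=0$ proves the conjecture. The triangle shows that three weights are necessary. The same proof gives a case of the list conjectures.

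**Theorem 2.** Let $G$ be a nice graph and let $f:V\to\mathbb R$. Give each edge a list of three integers, not all of the same parity. Suppose that either

1. every component of $G$ has odd order, or
2. in every list, the smallest element has the same parity as one of the other two.

Then there is a weighting from the lists that is proper for $f$.

We do not settle the list conjectures for arbitrary lists.

### Method and credit

We start from the key idea in Madarasi's classification of trees [13, Section 4]: prescribe the parity of every sum, so that all edges outside a chosen set are automatically proper. Parity arguments of this kind also appear in [10, 14, 15].

We prescribe the parities along a maximum cut. As in Keusch's work [10], we use the fact that every vertex set is left by at least as many cut edges as uncut edges. The new step is to use this inequality algebraically. It lets us make all uncut edges proper by parity-preserving changes on an edge set *whose removal leaves the graph connected*. The remaining edges then realize the prescribed parities.

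The tool for this step, Lemma 4, is a result of a type known in zonotopal algebra [2, 8, 12]; we include its short proof. We combine it with the polynomial method [1, 3] and a positivity argument related to those in [5, 11].

For graphs of even order, one global parity obstruction remains. We remove it by treating one vertex separately. The idea of giving this vertex an extremal sum is used for bipartite graphs in [14, 15].

## 2. A normal form

Let $\Gamma$ be a subgroup of $\mathbb R$ and let $h:\Gamma\to\mathbb Z_2$ be a homomorphism. By choosing coset representatives, extend $h$ to a function $\chi:\mathbb R\to\mathbb Z_2$ satisfying
$$\chi(x+\gamma)=\chi(x)+h(\gamma)\qquad(x\in\mathbb R,\ \gamma\in\Gamma).$$
We call $\chi(x)$ the *parity* of $x$. A *normal list assignment* gives each edge $e$ a three-element list
$$\{0,a_e,b_e\}\subset\Gamma,\qquad h(a_e)=0,\quad h(b_e)=1.$$
It is *positive* if all $a_e,b_e>0$.

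**Theorem 3.** Let $G$ be a connected graph with a normal list assignment, and let $f:V\to\mathbb R$. Suppose that $|V|$ is odd or that the assignment is positive. Then there is a weighting from the lists that is proper for $f$, unless $G=K_2$ and $f$ is constant.

*Proof of Theorems 1 and 2 from Theorem 3.* We may assume that $G$ is connected. Two operations give equivalent problems:

- subtracting a number from the list of an edge and adding it to $f$ at both ends;
- negating $f$ and all lists.

For Theorem 1, let $\Gamma$ be generated by the differences of elements of $W$. It is a nonzero finitely generated free abelian group, so there is a surjective homomorphism $h:\Gamma\to\mathbb Z_2$. The relation $h(x-y)=0$ splits $W$ into classes of sizes two and one. The larger class contains $\min W$ or $\max W$. After negating if necessary, it contains $\min W$. Subtracting $\min W$ from every list gives a positive normal assignment.

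For Theorem 2, take $\Gamma=\mathbb Z$ and let $h$ be reduction modulo 2. From each list subtract one of its two elements of equal parity. Under condition 2, subtract the smallest element, so that the assignment is positive. ∎

The rest of the paper proves Theorem 3. All weights are taken from the normal lists.

## 3. Polynomials and maximum cuts

Let $P$ be a polynomial function on a finite-dimensional real vector space $X$. For $\eta\in X$, let $\deg_\eta P$ be the degree in $t$ of $P(x+t\eta)$, regarded as a polynomial in $(x,t)$. The zero polynomial has degree $-\infty$.

This degree is additive on products, and the degree of a sum is at most the largest degree of a summand. A nonzero linear form $\ell$ has $\deg_\eta\ell=1$ if $\ell(\eta)\neq0$, and $\deg_\eta\ell=0$ otherwise.

Given a finite family $(\ell_e)_{e\in K}$ of linear forms and a set $S\subseteq K$, write
$$\ell_S=\prod_{e\in S}\ell_e,\qquad m_S(\eta)=|\{e\in S:\ell_e(\eta)\ne0\}|.$$

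**Lemma 4.** Let $\mathcal U\subseteq X$, with indicator function $\mathbf 1_{\mathcal U}$. Suppose that
$$\deg_\eta P\le m_K(\eta)-\mathbf 1_{\mathcal U}(\eta)\qquad\text{for all }\eta\in X.\tag{1}$$
Then $P$ is a linear combination of products $\ell_S$, where each $S\subseteq K$ satisfies
$$m_{K\setminus S}(\eta)\ge1\qquad\text{for all }\eta\in\mathcal U.\tag{2}$$

*Proof.* We use induction on $|K|$. If $K=\emptyset$, then (1) says that $P$ is constant, and that $P=0$ if $\mathcal U\ne\emptyset$. The conclusion follows.

Otherwise choose $e\in K$ and put $K'=K\setminus\{e\}$. If $\ell_e=0$, apply induction to $K'$. So assume that $X'=\ker\ell_e$ is a hyperplane.

The restriction of $P$ to $X'$ satisfies (1) for the restricted forms indexed by $K'$ and the set $\mathcal U\cap X'$. By induction, $P$ agrees on $X'$ with a polynomial
$$P_1=\sum_S c_S\ell_S,$$
where each $S\subseteq K'$ has $m_{K'\setminus S}\ge1$ on $\mathcal U\cap X'$. Each of these sets satisfies (2), because $e\in K\setminus S$ and $\ell_e$ is nonzero outside $X'$. Hence
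$$\deg_\eta\ell_S\le m_K(\eta)-m_{K\setminus S}(\eta)\le m_K(\eta)-\mathbf 1_{\mathcal U}(\eta)$$
for all $\eta\in X$. Thus $P_1$ satisfies (1), and so does $P-P_1$.

Since $P-P_1$ vanishes on $X'$, we can write $P-P_1=\ell_eP_2$. Additivity gives
$$\deg_\eta P_2\le m_{K'}(\eta)-\mathbf 1_{\mathcal U}(\eta)\qquad\text{for all }\eta\in X.$$
By induction, $P_2$ is a linear combination of products $\ell_S$ with $S\subseteq K'$ and $m_{K'\setminus S}\ge1$ on $\mathcal U$. For each of them, $S\cup\{e\}$ satisfies (2). So $P=P_1+\ell_eP_2$ has the required form. ∎

Now take $X=\mathbb R^V$, and put $\ell_e=x_u+x_v$ for each edge $e=uv$.

A map $\pi:V\to\mathbb Z_2$ *cuts* the edge $uv$ if $\pi(u)\ne\pi(v)$. It is a *maximum cut* if it cuts as many edges as possible; in that case so is $\pi+1$. Define
$$Q_\pi=\prod_{uv\in E,\ \pi(u)=\pi(v)}(x_u-x_v),$$
where the ends of each edge are ordered arbitrarily. This is a nonzero homogeneous polynomial.

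**Lemma 5.** Let $\pi$ be a maximum cut of a connected graph $G$. Then $Q_\pi$ is a linear combination of products $\ell_S$ such that $S\subseteq E$, $|S|=\deg Q_\pi$, and $G-S$ is connected.

*Proof.* Let $K$ be the set of edges cut by $\pi$, and let $H=E\setminus K$. For $A\subseteq V$, let $d_K(A)$ and $d_H(A)$ count the edges of $K$ and of $H$ with exactly one end in $A$. Switching $\pi$ on $A$ changes the size of the cut by $d_H(A)-d_K(A)$. Therefore
$$d_H(A)\le d_K(A)\qquad\text{for all }A\subseteq V.\tag{3}$$

For $\eta\in\mathbb R^V$, put $\tilde\eta_v=(-1)^{\pi(v)}\eta_v$. Observe that

- for $uv\in H$, we have $\eta_u-\eta_v\ne0$ exactly when $\tilde\eta_u\ne\tilde\eta_v$;
- for $uv\in K$, we have $\eta_u+\eta_v\ne0$ exactly when $\tilde\eta_u\ne\tilde\eta_v$.

If $A_1,\dots,A_r$ are the level sets of $\tilde\eta$, then (3) gives
$$\deg_\eta Q_\pi=\tfrac12\sum_i d_H(A_i)\le\tfrac12\sum_i d_K(A_i)=m_K(\eta).$$

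Let $\mathcal U$ consist of those $\eta$ for which $\tilde\eta$ is the indicator vector of a set $A$ with $\emptyset\ne A\ne V$ and $d_H(A)=0$. For such $\eta$ we have $\deg_\eta Q_\pi=0$. Also $m_K(\eta)=d_K(A)\ge1$, because $G$ is connected. Thus (1) holds.

Lemma 4 expresses $Q_\pi$ through products $\ell_S$ with $S\subseteq K$ satisfying (2). By (2), every nonempty proper vertex set that is not left by an edge of $H$ is left by an edge of $K\setminus S$. Hence $G-S$ is connected. By homogeneity, we may discard the terms with $|S|\ne\deg Q_\pi$. ∎

We use the inner product
$$\langle P,R\rangle=\bigl(P(\partial)R\bigr)(0)$$
on real polynomials, where $P(\partial)$ is obtained by replacing each $x_v$ by $\partial_v=\partial/\partial x_v$. Distinct monomials are orthogonal and $\|x^\alpha\|^2=\prod_v\alpha_v!$, so this form is symmetric and positive definite. Expanding in monomials gives
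$$\|x_vP\|^2=\|P\|^2+\|\partial_vP\|^2.\tag{4}$$

The next lemma is a special case of the Combinatorial Nullstellensatz [1].

**Lemma 6.** Let $S\subseteq E$, and let $R$ be homogeneous of degree $|S|$ with $\langle\ell_S,R\rangle\ne0$. For any $f$ and any fixed weights outside $S$, one can choose $w(e)\in\{0,a_e\}$ for $e\in S$ so that $R(s)\ne0$, where $s=(s(v))_{v\in V}$.

*Proof.* Changing $w(e)$ from $0$ to $a_e$ adds $a_e$ to the coordinates of $s$ at both ends of $e$. By Taylor's formula, the corresponding difference operator is $a_e\ell_e(\partial)$ plus derivatives of higher order. Since $\deg R=|S|$, applying all these operators to $R$ gives the nonzero constant
$$\Bigl(\prod_{e\in S}a_e\Bigr)\langle\ell_S,R\rangle.$$
This constant is an alternating sum of the values $R(s)$ over the $2^{|S|}$ choices. So one of these values is nonzero. ∎

## 4. Prescribing parities

Say that $\pi:V\to\mathbb Z_2$ *fits* $f$ if
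$$\sum_{v\in V}\pi(v)=\sum_{v\in V}\chi(f(v))\quad\text{in }\mathbb Z_2.$$
If $|V|$ is odd, exactly one of $\pi$ and $\pi+1$ fits $f$. If $|V|$ is even, both fit or neither does.

The following is the prescribed-parity lemma of [13], applied to a spanning tree.

**Lemma 7.** Suppose that $\pi$ fits $f$ and that $G-S$ is connected, where $S\subseteq E$. Then the edges outside $S$ can be given nonzero weights so that, for every choice of $w(e)\in\{0,a_e\}$ on $S$, we have $\chi(s(v))=\pi(v)$ for all $v$.

*Proof.* The set $T=\{v:\chi(f(v))\ne\pi(v)\}$ has even size. Pair its vertices and join each pair by a path in a spanning tree of $G-S$. Let $J$ be the symmetric difference of the edge sets of these paths. The vertices of odd degree in $J$ are exactly those of $T$. Give weight $b_e$ to each $e\in J$, and weight $a_e$ to each other edge $e\notin S$. ∎

**Proposition 8.** Let $G$ be connected, and let $\pi$ be a maximum cut that fits $f$. Then there is a weighting, proper for $f$, such that

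1. $\chi(s(v))=\pi(v)$ for all $v$, and
2. the edges of nonzero weight form a connected spanning subgraph.

*Proof.* We have $\langle Q_\pi,Q_\pi\rangle>0$. Expanding the first argument by Lemma 5 gives a set $S$ such that $|S|=\deg Q_\pi$, the graph $G-S$ is connected, and $\langle\ell_S,Q_\pi\rangle\ne0$.

Weight the edges outside $S$ by Lemma 7. Then weight $S$ by Lemma 6, so that $Q_\pi(s)\ne0$. Properties 1 and 2 hold by construction. The edges cut by $\pi$ are proper by property 1, and the other edges are proper because $Q_\pi(s)\ne0$. ∎

A connected graph of odd order always has a maximum cut that fits $f$. So Proposition 8 proves Theorem 3 when $|V|$ is odd. Property 2 also gives the following.

**Corollary 9.** Let $G$ be connected and of odd order, and let the assignment be positive. Then there is a weighting, proper for $f$, such that $s(v)>f(v)$ for every $v$ if $|V|>1$.

## 5. Graphs of even order

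Assume that the assignment is positive. We prove Theorem 3 by induction on $|V|$, for all $f$ simultaneously. Odd orders have been dealt with. If $G=K_2$ and $f$ is not constant, every weighting is proper. So let $|V|\ge4$ be even.

Whenever we weight a subgraph after fixing the weights of the edges leaving it, we add those weights to $f$ at their ends in the subgraph. We call the result the *updated* $f$.

### Case 1: for some vertex $v$, the graph $G-v$ has a two-vertex component

Let this component be $\{x,y\}$, with $x$ adjacent to $v$. If $vy$ is an edge, give it weight $0$. Choose $w(vx)$ so that
$$f(x)+w(vx)\ne f(y).$$
If $G-x-y$ consists of a single edge $vu$, require also that $f(v)+w(vx)\ne f(u)$. At most two of the three weights are excluded.

By induction, the connected graph $G-x-y$ has a weighting that is proper for the updated $f$. The edge $xy$ is proper whatever its weight. Choose $w(xy)$ so that $s(x)\ne s(v)$ and $s(y)\ne s(v)$; again at most two weights are excluded. The resulting weighting is proper.

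From now on, assume that Case 1 does not apply.

### Case 2: $G$ has no leaf

Since $|V|$ is even, deleting any vertex leaves a component of odd order. Choose a vertex $u$ and the vertex set $O$ of an odd component of $G-u$ so that $|O|$ is as small as possible. As $G$ has no leaf, $|O|\ge3$.

Put $t=\min_{x\in O}f(x)$. Among the vertices of $O$ at which $f$ equals $t$, let $v$ be one farthest from $u$.

Let $D$ be the component of $G-v$ containing $u$. The graph $G-O$ is connected, so it is contained in $D$. Any other component $C$ of $G-v$ therefore lies in $O\setminus\{v\}$, and has the following properties.

- Its order is even, by the minimality of $|O|$. It is not $K_2$, because Case 1 does not apply.
- We have $f>t$ on $C$, because every vertex of $C$ is farther from $u$ than $v$ is.

In particular, $D$ has odd order.

Give weight $0$ to all edges at $v$, so that $s(v)=t$. Weight each $C$ properly by induction, and weight $D$ by Corollary 9. All edges not incident with $v$ are now proper.

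Every neighbour $x\ne u$ of $v$ lies in $O$. If $x$ lies in some $C$, then $s(x)\ge f(x)>t$. If $x$ lies in $D$, then $D$ has more than one vertex, so $s(x)>f(x)\ge t$. Hence we are done unless $s(u)=t$.

Suppose that $s(u)=t$. Keep the weights of all edges outside $G[O]$, and weight $G[O]$ afresh by Corollary 9, for the updated $f$. The edges of $G[O]$ are then proper. The sums outside $O$ do not change, so the edges of $G-O$ remain proper. Finally, every $x\in O$ now satisfies
$$s(x)>f(x)\ge t=s(u),$$
so the edges between $u$ and $O$ are proper as well.

In the remaining cases, $G$ has a leaf $v$. Let $z$ be its neighbour.

### Case 3: $z$ lies on no cycle

Let $G_1,\dots,G_k$ be the components of $G-v-z$; note that $k\ge1$. Each $G_i$ is joined to $z$ by a single edge $e_i=zu_i$.

*Suppose that some $G_i$ has even order.* Take a maximum cut $\pi$ of $G_i$, and choose $w(e_i)\in\{0,b_{e_i}\}$ so that $\pi$ fits the updated $f$ on $G_i$. Then $\pi+1$ fits it too.

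The graph $G-V(G_i)$ is connected. It is not $K_2$, since otherwise $\{v,z\}$ would be a component of $G-u_i$ and Case 1 would apply. Weight it by induction, for the updated $f$. This determines $s(z)$. Now apply Proposition 8 to $G_i$, using whichever of $\pi$ and $\pi+1$ differs from $\chi(s(z))$ at $u_i$. Then $e_i$ is proper too.

*Suppose that every $G_i$ has odd order.* Choose a maximum cut $\pi_1$ of $G_1$ that fits $f$ on $G_1$, and put $\sigma=\pi_1(u_1)$. For each $i\ge2$, choose a maximum cut $\pi_i$ of $G_i$ with $\pi_i(u_i)=\sigma$, and choose $w(e_i)\in\{0,b_{e_i}\}$ so that $\pi_i$ fits the updated $f$.

Next choose $w(e_1)\in\{0,a_{e_1}\}$ so that
$$f(z)+\sum_{i=1}^k w(e_i)\ne f(v).$$
The cut $\pi_1$ still fits the updated $f$, and $vz$ is proper whatever its weight. Choose $w(vz)\in\{0,b_{vz}\}$ so that $\chi(s(z))\ne\sigma$. Apply Proposition 8 to each $G_i$ with the cut $\pi_i$. Every $s(u_i)$ has parity $\sigma$, so all the edges $e_i$ are proper.

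### Case 4: $z$ lies on a cycle

The graph $G-v$ is connected and has odd order. We first find a connected spanning subgraph $G_0$ of $G-v$, a maximum cut $\pi$ of $G_0$, and an edge $e$ of $G$ outside $G_0$, such that the polynomial $Q=Q_\pi$ of $G_0$ satisfies
$$\langle \ell_eQ,\ (x_z-x_v)Q\rangle\ne0.\tag{5}$$

*(a) Some maximum cut $\pi$ of $G-v$ leaves an edge at $z$ uncut.* Take $G_0=G-v$ and $e=vz$. Then $Q$ involves $x_z$ but not $x_v$. By (4), the left side of (5) equals
$$\|x_zQ\|^2-\|x_vQ\|^2=\|\partial_zQ\|^2>0.$$

*(b) Every maximum cut of $G-v$ cuts all its edges at $z$.* Let $\pi$ be a maximum cut of $G-v$, of size $M$. Let $e=zu$ be an edge on a cycle, and take $G_0=G-v-e$, which is connected.

The map $\pi$ cuts $M-1$ edges of $G_0$. A map cutting at least $M$ edges of $G_0$ would be a maximum cut of $G-v$ that leaves $e$ uncut, which is excluded. So $\pi$ is a maximum cut of $G_0$.

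Here $Q$ involves neither $x_z$ nor $x_v$, so $x_zQ$, $x_uQ$ and $x_vQ$ are pairwise orthogonal. The left side of (5) therefore equals $\|x_zQ\|^2>0$.

In both (a) and (b), we may replace $\pi$ by $\pi+1$ without changing $Q$. Since $G_0$ has odd order, we may thus assume that $\pi$ fits $f$ on $G_0$.

Put $R=(x_z-x_v)Q$, and expand the first occurrence of $Q$ in (5) by Lemma 5. This gives a set $S\subseteq E(G_0)$ such that $G_0-S$ is connected,
$$|S\cup\{e\}|=\deg R,\qquad\text{and}\qquad\langle\ell_{S\cup\{e\}},R\rangle\ne0.$$

Weight $E(G_0)\setminus S$ by Lemma 7, applied to $G_0$. In (b), also put $w(vz)=0$. Then apply Lemma 6 to $S\cup\{e\}$, obtaining $R(s)\ne0$.

The weights of the edges outside $G_0$ lie in $\ker h$, so $\chi(s(x))=\pi(x)$ for all $x\ne v$. Hence every edge of $G-v$ cut by $\pi$ is proper; in (b), this includes $e$. Every other edge of $G$ corresponds to a factor of $R$, and is proper because $R(s)\ne0$.

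The four cases are exhaustive. This proves Theorem 3, and with it Theorems 1 and 2. ∎
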